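\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Polygamy of entanglement using R\'enyi entropy:\\
the exact range for qubits, and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that R\'enyi-$\alpha$ entanglement of assistance is polygamous in
multi-qubit systems if and only if $0\le\alpha\le2$. This settles the polygamy
conjecture of Kim and Sanders on a larger, optimal range. Only the central party
needs to be a qubit, and any nonnegative concave function can replace the
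entropy. For a central party of dimension at least four, polygamy holds only at
$\alpha=0$ and $\alpha=1$. For $1<\alpha\le2$, we prove that its Tsallis form
holds in all dimensions.
\end{abstract}

\section{Introduction}

The entanglement that one party $A$ shares with several others
$B_1,\dots,B_n$ is constrained in two directions. \emph{Monogamy} inequalities
bound the sum of the pairwise entanglements by the entanglement between $A$ and
the whole group~\cite{ckw,ov}. \emph{Polygamy} inequalities concern the
entanglement of assistance, which is the average entanglement that a pair can
obtain when the purifying system is measured in its favour~\cite{dfm}. They have
the form
\begin{equation}
E^a(\rho_{A(B_1\cdots B_n)})\le E^a(\rho_{AB_1})+\cdots+E^a(\rho_{AB_n}).
\label{poly}
\end{equation}
Such an inequality holds in multi-qubit systems for the squared concurrence of
assistance~\cite{gms,gbs} and for the tangle of assistance~\cite{lfal}. For von
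Neumann entropy it holds in all dimensions~\cite{bgk,kim12}.

Kim and Sanders~\cite{ks} studied how these constraints depend on the order
$\alpha$ when R\'enyi entropy is used. They obtained multi-qubit monogamy for
$\alpha\ge2$. They conjectured multi-qubit polygamy for
$0.83-\epsilon\le\alpha\le1.43+\epsilon$, where $0<\epsilon<0.01$, deriving it
from two numerically observed properties of a scalar function. Song
\emph{et al.}~\cite{song} later obtained polygamy for
\begin{equation}
0.82\approx\frac{\sqrt7-1}{2}\le\alpha\le\frac{\sqrt{13}-1}{2}\approx1.30,
\label{songrange}
\end{equation}
which is, to our knowledge, the widest range available for general multi-qubit
states. Subsequent refinements introduce powers and weights, taking an
inequality of the form~(\ref{poly}) as their input~\cite{glwf,wg,cjmw}.
Guo~\cite{guo} treated general measures of assistance, but with an unspecified
power of the measure. For Tsallis-$q$ entropy, Kim proved multi-qubit polygamy
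for $1\le q\le2$ and $3\le q\le4$~\cite{kim10}. In arbitrary dimensions he
obtained it conditionally on an entropy inequality that he verified at
$q=1$~\cite{kim16}.

The arguments of~\cite{ks,song} write the R\'enyi entanglement of a two-qubit
pure state as a function $f_\alpha$ of its concurrence. They need $f_\alpha$ to
be convex and to satisfy $f_\alpha(\sqrt{x^2+y^2})\le f_\alpha(x)+f_\alpha(y)$.
The first property fails for small $\alpha$, and at $\alpha=2$ the second is
reversed~\cite{ks}.

Here, we avoid concurrence and construct the assisting measurements directly.
When $A$ is a qubit, this proves~(\ref{poly}) for every nonnegative concave
function of the reduced state, with partners of any dimension. For R\'enyi
entropy, the outcome is as follows.
\begin{center}
\begin{tabular}{c|c|c}
dimension of $A$ & (\ref{poly}) holds for all states & (\ref{poly}) can fail\\
\hline
$2$ & $0\le\alpha\le2$ & every $\alpha>2$\\
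$3$ & $\alpha=0,1$ & every $\alpha>1$\\
$\ge4$ & $\alpha=0,1$ & every $\alpha\ne0,1$
\end{tabular}
\end{center}
The one case that we do not decide is $\dim A=3$ with $0<\alpha<1$. We also
prove Tsallis-$q$ polygamy in all dimensions for $1<q\le2$, without the
hypothesis of~\cite{kim16}. This gives a nonlinear R\'enyi polygamy inequality
for $1<\alpha\le2$ that is independent of the dimension.

Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:concave}
treats the concavity of R\'enyi entropy for a qubit. Section~\ref{sec:trade}
proves a trade-off between two assisting measurements, from which
Section~\ref{sec:qubit} derives the exact range for qubits.
Sections~\ref{sec:linear} and~\ref{sec:tsallis} deal with higher dimensions, and
Section~\ref{sec:concl} concludes.

\section{R\'enyi-$\alpha$ Entropy and Entanglement of Assistance}

\subsection{Definition}
\label{sec:def}

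All systems are finite-dimensional, and $\log$ has base two. The R\'enyi and
Tsallis entropies of a state $\rho$, for positive orders other than $1$, are
\begin{equation}
S_\alpha(\rho)=\frac{\log\tr\rho^\alpha}{1-\alpha},\qquad
T_q(\rho)=\frac{1-\tr\rho^q}{q-1}.
\end{equation}
In the limiting cases, $S_0(\rho)=\log\rank\rho$, $S_1$ is the von Neumann
entropy, and $S_\infty(\rho)=-\log\|\rho\|$. We write $\lmin(X)$ for the
smallest eigenvalue of a Hermitian matrix $X$.

For a bounded nonnegative function $h$ on the states of $A$, define
\begin{equation}
E_h^a(\rho_{AB})=\sup\sum_kp_k\,h\bigl(\tr_B\proj{\psi_k}\bigr),
\end{equation}
where the supremum runs over finite decompositions
$\rho_{AB}=\sum_kp_k\proj{\psi_k}$. For a pure state this equals $h(\rho_A)$.
The choice $h=S_\alpha$ gives the \emph{R\'enyi-$\alpha$ entanglement of
assistance} $E^a_\alpha$ of~\cite{ks}, and we write $T_q^a$ for the choice
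$h=T_q$. Decompositions of several states can be merged into one of their
mixture, so $E^a_h$ is concave. Enlarging the space of $B$ does not change
$E^a_h$, and we therefore assume that every system has dimension at least two.

We call $E_h^a$ \emph{polygamous in dimension $d$} if~(\ref{poly}) holds with
$\dim A=d$ for every $n$, for partners of all dimensions, and for all pure or
mixed states. The following standard reduction is the one used
in~\cite{kim12}.

\begin{Lem}
\label{lem:reduce}
If every pure state $\ket\psi_{ABC}$ with $\dim A=d$ satisfies
\begin{equation}
h(\rho_A)\le E_h^a(\rho_{AB})+E_h^a(\rho_{AC}),
\label{three}
\end{equation}
then $E_h^a$ is polygamous in dimension $d$.
\end{Lem}

\begin{proof}
Apply~(\ref{three}) to each member of a decomposition of a mixed state
$\rho_{ABC}$, and average. Concavity of $E_h^a$ gives
$E_h^a(\rho_{A(BC)})\le E_h^a(\rho_{AB})+E_h^a(\rho_{AC})$. Now take $B=B_1$ and
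$C=B_2\cdots B_n$, and use induction on $n$.
\end{proof}

\subsection{Concavity for single-qubit systems}
\label{sec:concave}

For $0\le x\le1/2$, let $s_\alpha(x)$ be the R\'enyi entropy of the spectrum
$(x,1-x)$, and let $Z(x)=x^\alpha+(1-x)^\alpha$. The function $s_\alpha$ is
nondecreasing, and $s_\alpha(0)=0$. Its concavity up to order two is due to
Ben-Bassat and Raviv~\cite{br}. We include the calculation because we also need
the behaviour above that order.

\begin{Lem}
\label{lem:concave}
For $0\le\alpha\le2$, $S_\alpha$ is concave on the states of a qubit. For
$2<\alpha\le\infty$, there is $x_0\in(0,1/2]$ such that $s_\alpha$ is strictly
convex on $[0,x_0]$.
\end{Lem}

\begin{proof}
For a qubit, $S_\alpha(\rho)=s_\alpha(\lmin(\rho))$. Since $\lmin$ is concave
and $s_\alpha$ is nondecreasing, the first claim follows once $s_\alpha$ is
concave. This is clear for $\alpha=0$ and standard for $\alpha=1$.

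For the other finite orders, take $0<x\le1/2$, and put $y=1-x$ and
$D=y^{\alpha-1}-x^{\alpha-1}$. Then $Z'=-\alpha D$ and
$ZZ''=\alpha(\alpha-1)[D^2+(xy)^{\alpha-2}]$, so that
\begin{equation}
s_\alpha''(x)=\frac{\alpha}{Z^2\ln2}
\left[\frac{D^2}{\alpha-1}-(xy)^{\alpha-2}\right].
\label{second}
\end{equation}
This is negative for $\alpha<1$. For $1<\alpha\le2$ we have $0\le D\le1$, and
the mean value theorem gives
\[
D^2\le D\le(\alpha-1)x^{\alpha-2}(y-x)\le(\alpha-1)(xy)^{\alpha-2}.
\]
Hence $s_\alpha''\le0$ in this case too.

For $2<\alpha<\infty$, the bracket in~(\ref{second}) tends to $1/(\alpha-1)>0$
as $x\to0$. Finally, $s_\infty(x)=-\log(1-x)$ is strictly convex.
\end{proof}

\section{Entanglement Constraint for a Qubit with Many Partners}

\subsection{A trade-off between two assisting measurements}
\label{sec:trade}

Let $\ket\Omega_{ABC}$ be a vector, not necessarily normalized. For unit vectors
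$\ket c$ of $C$ and $\ket b$ of $B$, define
\begin{equation}
F(c)=\tr_B\bigl(\langle c|\Omega\rangle\langle\Omega|c\rangle\bigr),\qquad
G(b)=\tr_C\bigl(\langle b|\Omega\rangle\langle\Omega|b\rangle\bigr).
\label{FG}
\end{equation}
These are the unnormalized states of $A$ after the outcome $c$ or $b$.

We will use the theorem of Au-Yeung and Poon~\cite{ap}: if $X_1,X_2,X_3$ are
Hermitian operators on a complex space of dimension at least three, then
\begin{equation}
\bigl\{\bigl(\bra cX_1\ket c,\bra cX_2\ket c,\bra cX_3\ket c\bigr):
\langle c|c\rangle=1\bigr\}
\label{range}
\end{equation}
is convex. Applying it repeatedly to traceless operators, until two dimensions
remain, is a device from matrix analysis~\cite{df}. The three-qubit case of the
next lemma is closely related to the work of Pollock, Wang and
Chitambar~\cite{pwc}, who found the optimal assisted probability of producing a
Bell state from three qubits. We give a direct calculation for that case.

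\begin{Lem}
\label{lem:trade}
Let $A$ be a qubit, and suppose that $\tr_{BC}\proj\Omega=\gamma I$ with
$\gamma\ge0$. Then there are orthonormal bases $\{\ket{c_k}\}$ of $C$ and
$\{\ket{b_l}\}$ of $B$ such that
\begin{equation}
\sum_k\lmin\bigl(F(c_k)\bigr)+\sum_l\lmin\bigl(G(b_l)\bigr)\ge\gamma.
\label{trade}
\end{equation}
\end{Lem}

\begin{proof}
We use induction on $\dim B+\dim C$.

First, let $B$ and $C$ be qubits. The case $\gamma=0$ is trivial, so we rescale
to $\gamma=1$. Then $\ket\Omega=\ket0\ket{\phi_0}+\ket1\ket{\phi_1}$, where
$\ket{\phi_0},\ket{\phi_1}$ form an orthonormal basis of a two-dimensional
subspace of $BC$. A change of basis of $A$ replaces them by any other
orthonormal basis of that subspace. The subspace contains a product vector,
because the determinant of the $2\times2$ coefficient matrix is a quadratic form
in two complex variables and so has a nontrivial zero. In suitable local bases,
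therefore,
\begin{equation}
\ket\Omega=\ket0_A\ket{00}_{BC}
+\ket1_A\bigl(u\ket{01}+v\ket{10}+w\ket{11}\bigr)_{BC}.
\end{equation}
By adjusting the phases of $\ket1_A$, $\ket1_B$ and $\ket1_C$, we can take
$u,v,w\ge0$, with $u^2+v^2+w^2=1$.

For $\ket c=\cos\frac\theta2\ket0+\sin\frac\theta2\ket1$, we have
\[
\langle c|\Omega\rangle=\cos\tfrac\theta2\,\ket{00}_{AB}
+u\sin\tfrac\theta2\,\ket{10}_{AB}
+\bigl(v\cos\tfrac\theta2+w\sin\tfrac\theta2\bigr)\ket{11}_{AB}.
\]
The entries of $F=F(c)$ thus satisfy
\begin{equation}
\begin{pmatrix}F_{00}-F_{11}\\2F_{01}\end{pmatrix}
=Q\begin{pmatrix}\cos\theta\\\sin\theta\end{pmatrix},\qquad
Q=\begin{pmatrix}1-v^2&-vw\\0&u\end{pmatrix}.
\end{equation}
The length of this vector is the gap between the two eigenvalues of $F$. The
matrix $Q^{\mathsf T}Q$ has trace $(1-v^2)(1+u^2)$ and determinant
$u^2(1-v^2)^2$, so its eigenvalues are $1-v^2$ and $u^2(1-v^2)$. We can
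therefore choose $\theta$ so that the gap is $u\sqrt{1-v^2}$. Since
$F(c^\perp)=I-F(c)$, this choice gives
\[
\lmin(F(c))+\lmin(F(c^\perp))=1-u\sqrt{1-v^2}.
\]
Exchanging $B$ and $C$ exchanges $u$ and $v$, so some basis of $B$ makes the
second sum in~(\ref{trade}) equal to $1-v\sqrt{1-u^2}$. The claim now follows
from
\[
u\sqrt{1-v^2}+v\sqrt{1-u^2}\le\frac{u^2+1-v^2}{2}+\frac{v^2+1-u^2}{2}=1.
\]

For the induction step, we may assume by symmetry that $\dim C\ge3$. With the
Pauli operators $\sigma_1,\sigma_2,\sigma_3$ of $A$, put
$X_j=\tr_{AB}[(\sigma_j\otimes I_{BC})\proj\Omega]$. These operators are
Hermitian and traceless, and $\bra cX_j\ket c=\tr[\sigma_jF(c)]$. Averaging over
an orthonormal basis of $C$ shows that the origin lies in the convex hull of the
set~(\ref{range}). By the Au-Yeung--Poon theorem it lies in the set itself.
Hence there is a unit vector $\ket c$ with $F(c)=\delta I$ for some
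$\delta\ge0$.

Let $\ket{\Omega'}=(I-\proj c)\ket\Omega$, regarded as a vector of $ABC'$, where
$C'$ is the orthogonal complement of $\ket c$. Then
\begin{equation}
\tr_C\proj\Omega=\tr_{C'}\proj{\Omega'}
+\langle c|\Omega\rangle\langle\Omega|c\rangle.
\label{split}
\end{equation}
In particular, the marginal of $\ket{\Omega'}$ on $A$ is $(\gamma-\delta)I$. Let
$F'$ and $G'$ be the operators~(\ref{FG}) for $\ket{\Omega'}$. By induction,
there are bases $\{\ket{c_k}\}$ of $C'$ and $\{\ket{b_l}\}$ of $B$ with
\[
\sum_k\lmin(F'(c_k))+\sum_l\lmin(G'(b_l))\ge\gamma-\delta.
\]
We have $F(c_k)=F'(c_k)$, and~(\ref{split}) gives $G(b_l)\ge G'(b_l)$. Adding
$\ket c$ to the basis of $C'$ contributes a further $\delta$, which
proves~(\ref{trade}).
\end{proof}

\subsection{Polygamy of multi-qubit entanglement}
\label{sec:qubit}

The two bases in Lemma~\ref{lem:trade} make no reference to an entropy. They
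yield polygamy for all concave measures at once, which is our first main result.

\begin{Thm}
\label{thm:universal}
Let $h$ be any nonnegative concave function on the states of a qubit $A$. For
systems $B_1,\dots,B_n$ of any dimensions and any state
$\rho_{AB_1\cdots B_n}$,
\begin{equation}
E_h^a(\rho_{A(B_1\cdots B_n)})\le E_h^a(\rho_{AB_1})+\cdots+E_h^a(\rho_{AB_n}).
\end{equation}
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:reduce}, we need only consider a pure state
$\ket\psi_{ABC}$. Write it as
$\sum_{i=0}^1\sqrt{\lambda_i}\ket i_A\ket{\phi_i}_{BC}$ in Schmidt form, with
$\ket{\phi_0},\ket{\phi_1}$ orthonormal even if a coefficient vanishes. Put
$\ket\Omega=\sum_i\ket i\ket{\phi_i}$, so that
$\ket\psi=(\rho_A^{1/2}\otimes I)\ket\Omega$. Take the bases of
Lemma~\ref{lem:trade} for $\gamma=1$, and let $\kappa_k=\lmin(F(c_k))$.

The vectors $\langle c_k|\psi\rangle$ form a decomposition of $\rho_{AB}$. Its
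probabilities $p_k$ and reduced states $\tau_k$ on $A$ satisfy
\begin{equation}
p_k\tau_k=\rho_A^{1/2}F(c_k)\rho_A^{1/2}\ge\kappa_k\rho_A.
\label{dominate}
\end{equation}
Thus $\kappa_k\le p_k$, and outcomes with $p_k=0$ can be omitted. For the
others, $p_k\tau_k=\kappa_k\rho_A+(p_k-\kappa_k)\omega_k$ with some state
$\omega_k$. Since $h$ is concave and nonnegative,
$p_kh(\tau_k)\ge\kappa_kh(\rho_A)$. Summing over $k$, and arguing in the same
way for the basis of $B$, we get
\[
E_h^a(\rho_{AB})\ge h(\rho_A)\sum_k\lmin(F(c_k)),\qquad
E_h^a(\rho_{AC})\ge h(\rho_A)\sum_l\lmin(G(b_l)).
\]
Adding these and using~(\ref{trade}) gives~(\ref{three}).
\end{proof}

On pure states, every entanglement monotone in the sense of Vidal is a concave
function of the reduced state~\cite{vidal}. Theorem~\ref{thm:universal}
therefore applies to all nonnegative monotones. For example, it gives
multi-qubit polygamy of $T_q^a$ for every $q>0$. For R\'enyi entropy, the range
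that it gives is exact.

\begin{Thm}
\label{thm:renyi}
Let $0\le\alpha\le2$. If $A$ is a qubit, then every state
$\rho_{AB_1\cdots B_n}$, with partners of any dimensions, satisfies
\begin{equation}
E_\alpha^a(\rho_{A(B_1\cdots B_n)})\le
E_\alpha^a(\rho_{AB_1})+\cdots+E_\alpha^a(\rho_{AB_n}).
\label{renyipoly}
\end{equation}
For every $2<\alpha\le\infty$, some three-qubit pure state
violates~(\ref{renyipoly}).
\end{Thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:universal} and
Lemma~\ref{lem:concave}.

For $\alpha>2$, take $x_0$ from Lemma~\ref{lem:concave}, let $0<2x\le x_0$, and
consider
\begin{equation}
\ket\psi_{ABC}=\sqrt{1-2x}\,\ket{100}+\sqrt x\,\ket{010}+\sqrt x\,\ket{001}.
\end{equation}
Then $S_\alpha(\rho_A)=s_\alpha(2x)$. With $y=x/(1-x)<2x$, we have
\[
\rho_{AB}=(1-x)\proj\chi+x\proj{00},\qquad
\ket\chi=\sqrt{1-y}\,\ket{10}+\sqrt y\,\ket{01}.
\]
In any decomposition $\{p_k,\ket{\psi_k}\}$ of $\rho_{AB}$, each $\ket{\psi_k}$
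is a combination of $\ket\chi$ and $\ket{00}$. Put
$t_k=|\langle\chi|\psi_k\rangle|^2$, so that $\sum_kp_kt_k=1-x$. Let $\nu_k$ be
the smaller eigenvalue of $\tr_B\proj{\psi_k}$. Taking the determinant of this
matrix gives
\[
\nu_k(1-\nu_k)=t_k^2\,y(1-y).
\]
Hence $\nu_k\le y$, and the same equation then gives
$\nu_k\le t_k^2y\le t_ky$. Monotonicity and convexity of $s_\alpha$ on $[0,x_0]$
imply $s_\alpha(\nu_k)\le t_ks_\alpha(y)$. Therefore
\begin{equation}
E_\alpha^a(\rho_{AB})\le(1-x)s_\alpha(y)=x\,\frac{s_\alpha(y)}{y}
<x\,\frac{s_\alpha(2x)}{2x}=\frac12S_\alpha(\rho_A),
\end{equation}
where the strict inequality comes from strict convexity and $s_\alpha(0)=0$. The
state is symmetric in $B$ and $C$, so~(\ref{renyipoly}) fails.
\end{proof}

Theorem~\ref{thm:renyi} contains the polygamy inequality conjectured
in~\cite{ks} as well as the range~(\ref{songrange}), and it uses neither of the
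scalar conjectures of~\cite{ks}. The polygamy range ends at the order where the
monogamy range of~\cite{ks} begins. At that order, with $E_2$ denoting the
convex roof of $S_2$, every multi-qubit pure state satisfies
\begin{equation}
\sum_jE_2(\rho_{AB_j})\le S_2(\rho_A)\le\sum_jE_2^a(\rho_{AB_j}).
\end{equation}
The left inequality is from~\cite{co,ks}.

\section{Entanglement Constraint in Higher-dimensional Systems}

\subsection{The range of the linear inequality}
\label{sec:linear}

We now ask what remains of Theorem~\ref{thm:renyi} when $A$ is larger. The
positive cases come from known results: $\alpha=1$ is proved
in~\cite{bgk,kim12}, and $\alpha=0$ amounts to an inequality of Bri\"et
\emph{et al.}\ for the ranks of the slices of a tensor~\cite{bclsz}. The
negative cases use the familiar failure of subadditivity for R\'enyi entropy;
see~\cite{lmw}.

\begin{Thm}
\label{thm:higher}
(i) $E^a_0$ and $E_1^a$ are polygamous in every dimension.
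(ii) For $1<\alpha\le\infty$, $E^a_\alpha$ is not polygamous in any dimension
$d\ge3$.
(iii) For $0<\alpha<1$, $E^a_\alpha$ is not polygamous in any dimension
$d\ge4$.
\end{Thm}

\begin{proof}
(i) We give the short argument for $\alpha=0$. For a pure state
$\ket\psi_{ABC}$, let $r_B$ be the largest Schmidt rank of
$\langle c|\psi\rangle$ over vectors $\ket c$ of $C$. Let $r_C$ be the largest
Schmidt rank of $\langle b|\psi\rangle$ over vectors $\ket b$ of $B$. The
largest rank is attained outside the zero set of a nonzero polynomial, and hence
by all members of almost every orthonormal basis. Thus
$E_0^a(\rho_{AB})\ge\log r_B$ and $E_0^a(\rho_{AC})\ge\log r_C$.

Choose $b_0$ and $c_1,\dots,c_{r_C}$ so that the vectors
$\langle b_0,c_j|\psi\rangle$ of $A$ are linearly independent. The span
$\mathcal V$ of $\langle b,c_j|\psi\rangle$, over all $b$ and $j$, has dimension
at most $r_Br_C$. For $b$ near $b_0$, the $r_C$ vectors
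$\langle b,c_j|\psi\rangle$ remain independent. By maximality of $r_C$, their
span then contains $\langle b,c|\psi\rangle$ for every $c$. Such vectors $b$
span $B$, so $\langle b,c|\psi\rangle\in\mathcal V$ for all $b$ and $c$. Hence
$\rank\rho_A\le r_Br_C$, and Lemma~\ref{lem:reduce} applies.

For (ii) and (iii), Theorem~\ref{thm:renyi} already covers $\alpha>2$, so let
$0<\alpha\le2$. Take qubits $B$ and $C$, a probability distribution $p_{jk}$ on
two bits, and
\begin{equation}
\ket\psi_{ABC}=\sum_{j,k:\,p_{jk}>0}\sqrt{p_{jk}}\,\ket{a_{jk}}_A\ket j_B\ket k_C,
\label{classical}
\end{equation}
where the $\ket{a_{jk}}$ are orthonormal. The two marginals of a bipartite pure
state have the same entropy. Lemma~\ref{lem:concave}, applied to the qubits $B$
and $C$, therefore gives
\begin{equation}
E_\alpha^a(\rho_{AB})+E_\alpha^a(\rho_{AC})\le S_\alpha(\rho_B)+S_\alpha(\rho_C).
\label{mincut}
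\end{equation}
It suffices to make $S_\alpha(\rho_A)$ exceed the right-hand side. This happens
when
\[
\Gamma=\tr\rho_A^\alpha-(\tr\rho_B^\alpha)(\tr\rho_C^\alpha)
\]
is nonzero and has the sign of $1-\alpha$. Fix $0<x<1/2$, and let $\epsilon>0$
be small.

(ii) For $\alpha>1$, take
$(p_{00},p_{10},p_{01},p_{11})=(1-x-\epsilon,x,\epsilon,0)$, which needs only
three dimensions for $A$. Then
\[
\Gamma=-\alpha\epsilon\bigl[(1-x)^{\alpha-1}-Z(x)\bigr]+o(\epsilon).
\]
The bracket equals $x[(1-x)^{\alpha-1}-x^{\alpha-1}]>0$, so $\Gamma<0$ for small
$\epsilon$.

(iii) For $\alpha<1$, take $p_{00}=(1-\epsilon)(1-x)$, $p_{10}=(1-\epsilon)x$
and $p_{01}=p_{11}=\epsilon/2$. Then
\[
\Gamma=\bigl[2^{1-\alpha}-Z(x)\bigr]\epsilon^\alpha+O(\epsilon).
\]
Since $Z(x)<Z(1/2)=2^{1-\alpha}$, we have $\Gamma>0$ for small $\epsilon$.
\end{proof}

For $0<\alpha<1$, the failure becomes unbounded as the dimensions grow, as it
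does for subadditivity~\cite{lmw}. In~(\ref{classical}), let $j,k$ run from $0$
to $m$. Take $p_{00}=1-\epsilon$ and $p_{jk}=\epsilon/m^2$ for $j,k\ge1$, with
$\epsilon^\alpha=m^{-3(1-\alpha)/2}$. Then
\[
\tr\rho_A^\alpha\ge m^{(1-\alpha)/2},\qquad
\tr\rho_B^\alpha=\tr\rho_C^\alpha\le1+m^{-(1-\alpha)/2}.
\]
For these orders $S_\alpha$ is concave in every dimension, so~(\ref{mincut})
still holds. As $m\to\infty$, both entanglements of assistance tend to zero
while $S_\alpha(\rho_A)$ diverges.

\subsection{Dimension-independent polygamy for $1<\alpha\le2$}
\label{sec:tsallis}

For $1<\alpha\le2$, a polygamy relation does survive in every dimension. We
follow the strategy of Buscemi, Gour and Kim~\cite{bgk}, who combine the
spectral decomposition with a complementary one and so bound the entanglement of
assistance from below by half the mutual information. Their estimate rests on
strong subadditivity of von Neumann entropy. In its place we prove an inequality
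for determinants. It involves the row and column sums familiar from the
noncommutative Khintchine inequality~\cite{lp}, together with a diagonal term
that our application needs.

For a positive semidefinite matrix $X$, let $L(X)=\ln\det(I+X)$.

\begin{Lem}
\label{lem:det}
Let $M_1,\dots,M_r$ be complex matrices of the same size. Let $z_1,\dots,z_r$ be
independent and uniform on the unit circle, and put $M_z=\sum_iz_iM_i$. Then
\begin{equation}
\Ex\,L(M_zM_z^\dagger)+\sum_iL(M_iM_i^\dagger)\ge
L\Bigl(\sum_iM_iM_i^\dagger\Bigr)+L\Bigl(\sum_iM_i^\dagger M_i\Bigr).
\label{det}
\end{equation}
\end{Lem}

\begin{proof}
For $K,Y\ge0$, define
\begin{equation}
\Delta_K(Y)=L(Y+K)-L(Y)=\int_0^1\tr\bigl[K(I+Y+sK)^{-1}\bigr]\,ds.
\end{equation}
Matrix inversion is operator convex and reverses the order of positive definite
matrices. Hence $\Delta_K(Y)$ is convex and nonincreasing in $Y$.

We first average over a single phase $\zeta$. We claim that, for $R\ge0$ and
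matrices $M,N$ of the same size,
\begin{multline}
\Ex_\zeta\,L\bigl(R+(M+\zeta N)(M+\zeta N)^\dagger\bigr)\\
\ge L(R+MM^\dagger+NN^\dagger)-L(NN^\dagger)+\Delta_{N^\dagger N}(M^\dagger M).
\label{onestep}
\end{multline}
Consider the block rows $V=[\,I\ \ M\,]$ and $W=[\,0\ \ N\,]$, and the
orthogonal projector $\Pi=I-V^\dagger(VV^\dagger)^{-1}V$ onto the kernel of $V$.
The lower right block of $\Pi$ is
$I-M^\dagger(I+MM^\dagger)^{-1}M=(I+M^\dagger M)^{-1}$. Thus
\[
J:=W\Pi W^\dagger=N(I+M^\dagger M)^{-1}N^\dagger
\quad\text{satisfies}\quad 0\le J\le NN^\dagger.
\]
For complex $\zeta$, put
\[
\Phi(\zeta)=V+W\Pi+\zeta\,W(I-\Pi).
\]
Since $V\Pi=0$, on the unit circle we have
$\Phi(\zeta)=(V+\zeta W)(I-\Pi+\bar\zeta\,\Pi)$, and the second factor is
unitary. Consequently,
\begin{align*}
\Phi(\zeta)\Phi(\zeta)^\dagger&=I+(M+\zeta N)(M+\zeta N)^\dagger
\qquad\text{for }|\zeta|=1,\\
\Phi(0)\Phi(0)^\dagger&=I+MM^\dagger+J.
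\end{align*}
By the Cauchy--Binet formula, $\det[R+\Phi(\zeta)\Phi(\zeta)^\dagger]$ is the
sum of the squared moduli of the maximal minors of
$[\,R^{1/2}\ \ \Phi(\zeta)\,]$. These minors are polynomials in $\zeta$, so the
logarithm of the determinant is subharmonic. Its mean over the unit circle is
therefore at least its value at the origin. With $Y=R+MM^\dagger$, this says
that the left-hand side of~(\ref{onestep}) is at least $L(Y+J)$.

For $K=NN^\dagger-J\ge0$, the inequality $\Delta_K(Y+J)\le\Delta_K(J)$ reads
\[
L(Y+J)\ge L(Y+NN^\dagger)-L(NN^\dagger)+L(J).
\]
Moreover, Sylvester's determinant identity gives
\[
L(J)=\ln\det\bigl[I+(I+M^\dagger M)^{-1}N^\dagger N\bigr]
=\Delta_{N^\dagger N}(M^\dagger M).
\]
This proves~(\ref{onestep}).

We now introduce the phases one at a time. For $0\le k\le r$, let
\[
U_k=\sum_{i\le k}z_iM_i,\quad R_k=\sum_{i>k}M_iM_i^\dagger,\quad
H_k=\sum_{i\le k}M_i^\dagger M_i,\quad
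\ell_k=\Ex\,L(R_k+U_kU_k^\dagger).
\]
Fix $z_1,\dots,z_{k-1}$ and apply~(\ref{onestep}) with $R=R_k$, $M=U_{k-1}$,
$N=M_k$ and $\zeta=z_k$. Averaging over the earlier phases, we obtain
\begin{align*}
\ell_k&\ge\ell_{k-1}-L(M_kM_k^\dagger)
+\Ex\,\Delta_{M_k^\dagger M_k}(U_{k-1}^\dagger U_{k-1})\\
&\ge\ell_{k-1}-L(M_kM_k^\dagger)+L(H_k)-L(H_{k-1}),
\end{align*}
where the second line uses Jensen's inequality and
$\Ex\,U_{k-1}^\dagger U_{k-1}=H_{k-1}$. Since
$\ell_0=L(\sum_iM_iM_i^\dagger)$ and $\ell_r=\Ex\,L(M_zM_z^\dagger)$, summing
over $k=1,\dots,r$ gives~(\ref{det}).
\end{proof}

Integrating Lemma~\ref{lem:det} over a scale parameter leads to our last main
result.

\begin{Thm}
\label{thm:tsallis}
Let $1<q\le2$. Every bipartite state, in any dimensions, satisfies
\begin{equation}
T_q^a(\rho_{AB})\ge\frac12\bigl[T_q(\rho_A)+T_q(\rho_B)-T_q(\rho_{AB})\bigr].
\label{half}
\end{equation}
Moreover, every state $\rho_{AB_1\cdots B_n}$, in any dimensions, satisfies
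\begin{equation}
T_q^a(\rho_{A(B_1\cdots B_n)})\le T_q^a(\rho_{AB_1})+\cdots+T_q^a(\rho_{AB_n}).
\label{tsallispoly}
\end{equation}
\end{Thm}

\begin{proof}
Let $\rho_{AB}=\sum_i\mu_i\proj{e_i}$ be a spectral decomposition, and let
$\ket{\phi_z}=\sum_iz_i\sqrt{\mu_i}\ket{e_i}$ with independent uniform phases.
Each $\ket{\phi_z}$ is a unit vector, and $\Ex\proj{\phi_z}=\rho_{AB}$. Denote
by $\tau_i$ and $\tau_z$ the reduced states on $A$ of $\ket{e_i}$ and
$\ket{\phi_z}$. If $M_i$ is the coefficient matrix of $\sqrt{\mu_i}\ket{e_i}$ in
a product basis, then
\[
M_iM_i^\dagger=\mu_i\tau_i,\quad M_zM_z^\dagger=\tau_z,\quad
\sum_iM_iM_i^\dagger=\rho_A,\quad\sum_iM_i^\dagger M_i=\rho_B^{\mathsf T}.
\]

For $t>0$, put $\Lambda_t(X)=t\tr X-L(tX)\ge0$. Lemma~\ref{lem:det}, applied to
the matrices $\sqrt t\,M_i$, gives
\begin{equation}
\Ex\,\Lambda_t(\tau_z)+\sum_i\Lambda_t(\mu_i\tau_i)\le
\Lambda_t(\rho_A)+\Lambda_t(\rho_B),
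\label{lambda}
\end{equation}
because the trace terms add up to $2t$ on each side. For $1<q<2$ and $x\ge0$, a
change of variable shows that
\[
\int_0^\infty\bigl[tx-\ln(1+tx)\bigr]\,t^{-q-1}\,dt=c_q\,x^q,
\]
with $0<c_q<\infty$. Integrating~(\ref{lambda}) against $t^{-q-1}\,dt$ therefore
yields
\begin{equation}
\Ex\tr\tau_z^q+\sum_i\mu_i^q\tr\tau_i^q\le\tr\rho_A^q+\tr\rho_B^q.
\end{equation}
This extends to $q=2$ by continuity. As $\sum_i\mu_i^q=\tr\rho_{AB}^q$, it is
equivalent to
\begin{equation}
T_q(\rho_A)+T_q(\rho_B)-T_q(\rho_{AB})\le
\Ex\,T_q(\tau_z)+\sum_i\mu_i^q\,T_q(\tau_i).
\end{equation}
The last sum is at most $T_q^a(\rho_{AB})$, since $\mu_i^q\le\mu_i$. The same
bound holds for $\Ex\,T_q(\tau_z)$. Indeed, Carath\'eodory's theorem, applied to
the compact set of pairs $(\proj{\phi_z},T_q(\tau_z))$, provides a finite
decomposition of $\rho_{AB}$ with the same average entropy. This
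proves~(\ref{half}).

For a pure state $\ket\psi_{ABC}$, we have $T_q(\rho_{AB})=T_q(\rho_C)$ and
$T_q(\rho_{AC})=T_q(\rho_B)$. Adding~(\ref{half}) for the pairs $AB$ and $AC$
gives $T_q(\rho_A)\le T_q^a(\rho_{AB})+T_q^a(\rho_{AC})$.
Lemma~\ref{lem:reduce} now yields~(\ref{tsallispoly}).
\end{proof}

The limit $q\to1$ of Theorem~\ref{thm:tsallis} recovers the inequalities
of~\cite{bgk,kim12}. In terms of R\'enyi entropy, the theorem has the following
consequence.

\begin{Cor}
Let $1<\alpha\le2$ and $g_\alpha(x)=1-2^{(1-\alpha)x}$. Every pure state
$\ket\psi_{AB_1\cdots B_n}$, in any dimensions, satisfies
\begin{equation}
g_\alpha\bigl(S_\alpha(\rho_A)\bigr)\le
\sum_{j=1}^ng_\alpha\bigl(E_\alpha^a(\rho_{AB_j})\bigr).
\end{equation}
\end{Cor}

\begin{proof}
For every state $\tau$, we have
$(\alpha-1)T_\alpha(\tau)=g_\alpha(S_\alpha(\tau))$. Since $g_\alpha$ is
increasing and concave, Jensen's inequality gives
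$(\alpha-1)T_\alpha^a(\rho_{AB_j})\le g_\alpha(E_\alpha^a(\rho_{AB_j}))$. Insert
these relations into~(\ref{tsallispoly}).
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have shown that the R\'enyi-$\alpha$ entanglement of assistance of a qubit is
polygamous exactly for $0\le\alpha\le2$. The narrower intervals found earlier
thus reflect the use of concurrence in the proofs. The underlying trade-off,
Lemma~\ref{lem:trade}, is independent of the entanglement measure, and it gives
polygamy for every nonnegative concave function of the qubit's state.

When the central party has dimension at least four, the linear R\'enyi
inequality holds only at $\alpha=0$ and $\alpha=1$. For $1<\alpha\le2$ it can be
replaced by the Tsallis inequality, which we have proved in all dimensions. For
$0<\alpha<1$, the pairwise entanglements of assistance give no
dimension-independent bound on the total entanglement.

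Two questions remain unanswered here. One is whether $E_\alpha^a$ is polygamous
for a qutrit when $0<\alpha<1$. The other is whether~(\ref{tsallispoly}) holds
for $q>2$ when the central party is larger than a qubit.

\end{document}
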